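\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sig}{\Sigma_2^{\mathrm p}}
\newcommand{\FB}{\textup{\textsc{Faithful BCNF}}}
\newcommand{\at}[1]{\mathsf{#1}}

\title{The Complexity of Faithful Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
This paper determines how hard it is to decide whether a database schema has a lossless, dependency-preserving decomposition into Boyce--Codd normal form. The problem has been known to be coNP-hard since 1979. I show that it is $\Sig$-complete, even for schemas in third normal form in which one dependency has a single attribute on its left and all the others have two. The problem can be solved in time $2^n$, up to a polynomial factor, on $n$ attributes, and the base $2$ is optimal under the Strong Exponential Time Hypothesis.
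\end{abstract}

\section{Introduction}

The designer of a relational database wants three things when she divides her attributes among tables. No table should repeat a fact on account of a functional dependency, which is the purpose of Boyce--Codd normal form, or BCNF \citep{codd}. The dependencies should be enforceable by checks that look at one table at a time. And the original data should be recoverable by joining the tables. The last two goals can always be met together with the weaker third normal form \citep{bernstein,bdb}, and the first and last can always be met together \citep{tf}. In both cases polynomial time suffices.

A decomposition that meets all three goals is called \emph{faithful}, and it need not exist. The designer therefore faces the following question, which I call \FB:
\begin{quote}
Given a set $U$ of attributes and a set $F$ of functional dependencies, does $(U,F)$ have a faithful decomposition?
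\end{quote}
\citet{bb} proved that this question is coNP-hard, and \citet{osborn} gave an exponential algorithm for it. To my knowledge, its exact complexity has remained undetermined since then.

I show that \FB{} is complete for $\Sig$, the second level of the polynomial hierarchy. Unless the hierarchy collapses, it follows that neither answer has short, efficiently checkable certificates in general. It also follows that no polynomial-time design procedure, even one with free access to a SAT solver, can find a faithful decomposition whenever there is one.

Very little is needed to produce this difficulty. If all dependencies have left-hand sides of the same size, a faithful decomposition always exists. As soon as two different positive sizes are allowed, the problem is $\Sig$-complete, and a single dependency of the smaller size is enough. Nor does it help to ask for an approximate answer: it is equally hard to tell whether no dependencies, or nearly a quarter as many as $F$ contains, must be enforced across tables. Finally, under the Strong Exponential Time Hypothesis, I determine the best possible base for an algorithm that is exponential in the number of attributes.

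Section \ref{sec:ex} uses three small schemas to show where the two quantifiers come from. Section \ref{sec:safe} gives the definitions and restates the problem in terms of a closure operator. Section \ref{sec:hard} builds the hard instances, and Section \ref{sec:main} states the main theorem. Sections \ref{sec:size} and \ref{sec:time} treat the sizes of left-hand sides and the running time. Earlier work is discussed in Section \ref{sec:lit}, and the appendix contains all proofs.

\section{Examples and Overview of Results}
\label{sec:ex}

A table is in BCNF when every set of its attributes determines either no further attribute of the table or all of them. The first example is the standard obstruction to faithfulness.

\begin{example}[Postal Codes]
\label{ex:zip}
Take the dependencies
\[
\at{city},\at{street}\to\at{zip}
\qquad\text{and}\qquad
\at{zip}\to\at{city}.
\]
The first can be enforced only by a table containing all three attributes. That table is not in BCNF, since $\at{zip}$ determines $\at{city}$ but not $\at{street}$. Hence there is no faithful decomposition.
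\end{example}

\begin{example}[A Hidden Repair]
\label{ex:repair}
Suppose that a land registry gives each address a second name. Add attributes $\at{block}$ and $\at{lot}$, and let the pairs $(\at{city},\at{street})$ and $(\at{block},\at{lot})$ determine each other. The tables
\[
\{\at{city},\at{street},\at{block},\at{lot}\},\qquad
\{\at{block},\at{lot},\at{zip}\},\qquad
\{\at{zip},\at{city}\}
\]
now form a faithful decomposition. The middle table enforces $\at{block},\at{lot}\to\at{zip}$. This dependency was not listed, but it is implied, and it can stand in for the troublesome one.
\end{example}

\begin{example}[A Hidden Violation]
\label{ex:violation}
Suppose instead that the second name is the triple $(\at{ward},\at{block},\at{lot})$, and that $\at{city},\at{block}\to\at{ward}$. The same repair calls for the table $\{\at{ward},\at{block},\at{lot},\at{zip}\}$. But $\at{zip}$ and $\at{block}$ determine $\at{ward}$ without determining $\at{lot}$. The inference passes through $\at{city}$, which is outside the table. Every set of other attributes that determines $\at{zip}$ contains either $\at{city}$ or the whole triple, so again there is no faithful decomposition.
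\end{example}

Example \ref{ex:repair} contains an existential quantifier: the designer looks for another name for an address. Example \ref{ex:violation} contains a universal one: no part of that name, together with $\at{zip}$, may cause a violation. Section \ref{sec:hard} gives an address exponentially many names, corresponding to assignments to the existential variables of a Boolean formula. The violations of a name then correspond to assignments to the universal variables.

The care lies in leaving the designer no other way out. The dependencies that evaluate the formula must themselves fit into BCNF tables, and the auxiliary attributes must not supply an address with a short, harmless name.

\section{Closure and Safety}
\label{sec:safe}

Let $U$ be a finite set of attributes. A \emph{dependency} is an expression $X\to A$ with $X\subseteq U$ and $A\in U\setminus X$. Call $X$ its \emph{premise} and $A$ its \emph{head}. A dependency with several attributes on the right is split into several of this form, and juxtaposition denotes union. A \emph{schema} is a pair $(U,F)$, where $F$ is a set of dependencies.

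A set is \emph{closed} if it contains the head of every member of $F$ whose premise it contains. Write $\cl(Y)$ for the least closed superset of $Y$. It is computed by \emph{chaining}: start from $Y$, and repeatedly add a missing head whose premise is present. The dependency $Y\to A$ holds in every relation satisfying $F$ exactly when $A\in\cl(Y)$ \citep{armstrong}. In that case $F$ \emph{implies} it.

A \emph{key} is a minimal set with closure $U$, and an attribute is \emph{prime} if it belongs to a key. A schema all of whose attributes are prime is, by definition, in third normal form.

\subsection{Decompositions}

A \emph{table} is a subset $R\subseteq U$. A \emph{violation} in $R$ is a triple $(Y,A,M)$ with
\[
Y\subseteq R,\qquad A,M\in R\setminus Y,\qquad A\in\cl(Y),\qquad M\notin\cl(Y).
\]
The table is in \emph{BCNF} if it has no violation, that is, if $\cl(Y)\cap R\in\{Y,R\}$ for all $Y\subseteq R$. Every subset of a BCNF table is in BCNF.

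A \emph{decomposition} is a family $\D$ of tables with union $U$. Let $F[\D]$ consist of the dependencies $Y\to A$ implied by $F$ for which $YA$ lies inside a table of $\D$. The decomposition is \emph{faithful} if it has the following properties.
\begin{itemize}
\item[] \textsc{Normality} (\texttt{N}). Every table of $\D$ is in BCNF.
\item[] \textsc{Preservation} (\texttt{P}). $F[\D]$ implies every member of $F$.
\item[] \textsc{Losslessness} (\texttt{L}). Every relation on $U$ that satisfies $F$ is the natural join of its projections onto the tables of $\D$.
\end{itemize}

Call $X\to A$ \emph{safe} if $F$ implies it and the table $XA$ is in BCNF. The following reformulation is essentially known; see Section \ref{sec:lit}.

\begin{proposition}
\label{prop:safe}
The following are equivalent:
\begin{enumerate}
\item $(U,F)$ has a faithful decomposition;
\item $(U,F)$ has a decomposition satisfying \textup{(\texttt{N})} and \textup{(\texttt{P})};
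\item the safe dependencies imply $F$;
\item some set of at most $|U|\,|F|$ safe dependencies implies $F$.
\end{enumerate}
\end{proposition}

In particular, the decision problem is the same whether or not losslessness is required.

\section{A Hard Schema}
\label{sec:hard}

Consider a sentence
\[
\Phi=\exists x_1\cdots\exists x_a\ \forall x_{a+1}\cdots\forall x_b\ \neg(C_1\wedge\cdots\wedge C_c),
\]
where $b,c\geq1$ and each $C_t$ is a disjunction of one to three literals. Deciding whether such a sentence is true is $\Sig$-complete under polynomial-time many-one reductions \citep{stockmeyer,wrathall}. From $\Phi$ and an integer $r\geq1$, I construct a schema $\mathcal S(\Phi,r)$. The main theorem uses only $r=1$.

\subsection{Attributes}

Each variable has a \emph{group} of attributes:
\[
V_i=\{x_i,\bar x_i,d_i\}\quad (i\leq a),
\qquad
V_i=\{x_i,\bar x_i\}\quad (a<i\leq b).
\]
List the literals as $\ell_1=x_1,\ \ell_2=\bar x_1,\ \ldots,\ \ell_{2b}=\bar x_b$. There are also \emph{collectors} $p_2,\ldots,p_{2b}$, \emph{gates} $g_1,\ldots,g_c$, and an attribute $B$. Let $W$ be the set of all attributes named so far.

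Give each $A\in W$ a new \emph{partner} $\hat A$. The \emph{core} $\Omega$ consists of $W$, the partners, and two more attributes $P$ and $E$. Finally, put
\[
U=\Omega\cup\{Z_1,T_1,\ldots,Z_r,T_r\}.
\]
The attributes $P$, $Z_j$ and $T_j$ will behave like $\at{city}$, $\at{street}$ and $\at{zip}$. I use the abbreviations $p_1=\ell_1$ and $g_0=P$. These two do not count as a collector or a gate.

\subsection{Dependencies}

The set $F$ has seven kinds of members. Throughout, $j$ ranges over $1,\ldots,r$.

\medskip
\noindent\textbf{D1}---\textsc{Choice}. For $i\leq a$, any two members of $V_i$ determine the third.

\medskip
\noindent\textbf{D2}---\textsc{Collection}. $p_{s-1}\ell_s\to p_s$ for $2\leq s\leq 2b$, and $p_{2b}B\to P$.

\medskip
\noindent\textbf{D3}---\textsc{Evaluation}. $g_{t-1}\ell\to g_t$ for $1\leq t\leq c$ and each literal $\ell$ of $C_t$, and $Pg_c\to B$.

\medskip
\noindent\textbf{D4}---\textsc{Penalty}. $Pp_s\to B$ for $2\leq s\leq 2b$.

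\medskip
\noindent\textbf{D5}---\textsc{Alarm}. $x_i\bar x_i\to E$ for $i\leq b$, $A\hat A\to E$ for $A\in W$, and $PZ_j\to E$.

\medskip
\noindent\textbf{D6}---\textsc{Flooding}. $PE\to A$ for $A\in\Omega\setminus\{P,E\}$, and $T_jE\to Z_j$.

\medskip
\noindent\textbf{D7}---\textsc{Postal code}. $PZ_j\to T_j$ and $T_j\to P$.

\medskip
Thus $|F|=4r+O(b+c)$. Every premise has two attributes, except those of the dependencies $T_j\to P$. The partners serve only to make all attributes prime.

\begin{proposition}
\label{prop:basic}
In $\mathcal S(\Phi,r)$ every attribute is prime, and every member of $F$ other than the $r$ dependencies $PZ_j\to T_j$ is safe.
\end{proposition}

\subsection{Assignments from Tables}

To replace $PZ_j\to T_j$, the designer needs a set that determines $P$ without containing it. \textsc{Collection} forces her to include $B$, and \textsc{Penalty} then prevents her from using a collector as a shortcut. So she must take two members of every group. For an existential variable she can take $d_i$ and the literal she prefers. For a universal variable she has to take both literals.

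An opponent now tries to derive $B$ from $T_j$ and some of these attributes, without deriving the whole table. Two members of a group set off \textsc{Alarm} and \textsc{Flooding}, which derive too much. He is therefore confined to a consistent set of literals, and he succeeds exactly when they satisfy all the clauses.

\begin{proposition}
\label{prop:key}
Fix $j$. The schema $\mathcal S(\Phi,r)$ has a safe dependency $X\to T_j$ with $X\subseteq\Omega\cup\{Z_j\}$ if and only if $\Phi$ is true.
\end{proposition}

\section{Completeness}
\label{sec:main}

\begin{theorem}
\label{thm:main}
\FB{} is $\Sig$-complete under polynomial-time many-one reductions. It remains so for schemas in which every attribute is prime, one premise has size one, and all other premises have size two.
\end{theorem}

\begin{corollary}
\label{cor:synth}
Unless the polynomial hierarchy collapses, \FB{} belongs to neither $\mathrm{NP}$ nor $\mathrm{coNP}$, and no polynomial-time algorithm with an $\mathrm{NP}$ oracle outputs a faithful decomposition for every schema that has one.
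\end{corollary}

A designer who insists on BCNF may be willing to enforce a few dependencies across tables. Define the \emph{deficit} of $(U,F)$ as the least size of a set $H$ of implied dependencies such that $F[\D]\cup H$ implies $F$ for some decomposition $\D$ satisfying (\texttt{N}). The deficit is at most $|F|$. By Proposition \ref{prop:safe}, it is zero exactly when a faithful decomposition exists.

\begin{theorem}
\label{thm:gap}
For every $0<\varepsilon<\frac14$, it is $\Sig$-hard to distinguish schemas of deficit $0$ from schemas of deficit at least $(\frac14-\varepsilon)|F|$, even when all premises have size at most two.
\end{theorem}

\section{Premise Sizes}
\label{sec:size}

The one short premise in Theorem \ref{thm:main} cannot be removed. More generally, the sizes allowed for premises determine the complexity as follows.

\begin{theorem}
\label{thm:sizes}
Fix a nonempty set $\mathcal K$ of positive integers, and consider schemas whose premises all have sizes in $\mathcal K$.
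\begin{enumerate}
\item If $|\mathcal K|=1$, every such schema has a faithful decomposition.
\item If $|\mathcal K|\geq2$, then \FB{} is $\Sig$-complete on these schemas. Indeed, for any $k<k'$ in $\mathcal K$, it is so when one premise has size $k$ and all others have size $k'$.
\end{enumerate}
\end{theorem}

\section{Running Time}
\label{sec:time}

Testing every subset of every table takes $3^n$ closure computations on $n$ attributes. This can be reduced, because a minimal violation uses all the attributes of its table. The Strong Exponential Time Hypothesis (SETH) asserts that for every $\varepsilon>0$ there is a $k$ such that satisfiability of $k$-CNF formulas in $b$ variables cannot be decided in time $O(2^{(1-\varepsilon)b})$ \citep{ip}.

\begin{theorem}
\label{thm:time}
On schemas with $n$ attributes, \FB{} can be decided in time $2^n\operatorname{poly}(n,|F|)$. Under SETH, it cannot be decided in time $2^{(1-\varepsilon)n}\operatorname{poly}(n,|F|)$ for any $\varepsilon>0$.
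\end{theorem}

\section{Discussion and Related Literature}
\label{sec:lit}

The closest earlier work is \citet{bb}. They show that detecting a BCNF violation in a given table is NP-complete, and they establish the first-level hardness of the existence problem. Two devices used here come from their hitting-set reduction: an attribute of the table is derived once all constraints are met, and a forbidden pair determines the whole table. \textsc{Evaluation}, \textsc{Alarm} and \textsc{Flooding} are versions of these devices. What reaches the second level is the combination of \textsc{Choice}, \textsc{Collection} and \textsc{Penalty}. It offers exponentially many substitutes for one dependency while ruling out all others.

\citet{osborn} and \citet{kohler} give algorithms for the existence problem that take exponential time in the worst case. The idea behind Proposition \ref{prop:safe}, that one should ask whether the dependencies fitting into BCNF tables imply the rest, belongs to this line of work. The observation that adding a key secures losslessness is due to \citet{bdb}. I include a proof for completeness. Theorem \ref{thm:time} shows that, under SETH, exponential behavior is unavoidable for any algorithm.

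Several neighboring tasks take polynomial time. \citet{bernstein} and \citet{bdb} synthesize decompositions into third normal form, \citet{tf} obtain (\texttt{N}) and (\texttt{L}), and \citet{bh} test (\texttt{P}) for a given decomposition. The last of these is used in Corollary \ref{cor:synth}. The lower bound in Theorem \ref{thm:time} encodes batches of variables by half-size subsets of blocks, a standard technique in reductions from SETH.

All the results concern the classical setting, in which the constraints are functional dependencies and tables are subsets of the given attributes. They make no claim about designs that introduce new attributes.

\appendix

\section{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:safe}]
Clearly (1) implies (2). Subsets of BCNF tables are in BCNF, so under (\texttt{N}) every member of $F[\D]$ is safe. Hence (2) implies (3). Chaining derives each member of $F$ in at most $|U|$ steps, so (3) implies (4).

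Let $G$ be a set as in (4), and let $K$ be a key. Let $\D$ consist of $K$, all singletons, and the tables $YA$ for $Y\to A$ in $G$. A singleton has no violation. A violation $(Y,A,M)$ in $K$ would give $\cl(K\setminus\{A\})=U$, contradicting minimality. So (\texttt{N}) holds. Since $G\subseteq F[\D]$, so does (\texttt{P}).

For (\texttt{L}), let $I$ be a relation satisfying $F$, and let $u$ be a tuple in the join of its projections. Choose $v\in I$ agreeing with $u$ on $K$. Suppose that $Y\to A$ is in $G$ and that $u$ and $v$ agree on $Y$. Some $w\in I$ agrees with $u$ on $YA$. Then $v$ and $w$ agree on $Y$, hence on $A$, and so $u$ and $v$ agree on $A$. The set on which $u$ and $v$ agree therefore contains $K$ and is closed under $G$, hence under $F$. Thus $u=v\in I$. The reverse inclusion always holds.
\end{proof}

The next two lemmas, and the proofs of Propositions \ref{prop:basic} and \ref{prop:key}, concern $\mathcal S(\Phi,r)$. Put $\Omega_j=\Omega\cup\{Z_j,T_j\}$. Every member of $F$ with head $Z_j$ or $T_j$ has the other of these in its premise. Therefore
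\begin{equation}
\label{eq:closed}
\Omega,\quad \Omega_j,\quad\text{and}\quad U\setminus\{Z_j,T_j\}\quad\text{are closed.}
\end{equation}
Together with D5--D7, this gives
\begin{equation}
\label{eq:flood}
\cl(PE)=\Omega,\qquad \cl(T_jE)=\cl(PZ_j)=\Omega_j.
\end{equation}

Call a set \emph{calm} if it is contained in $W\cup\{P,T_1,\ldots,T_r\}$ and has at most one member of each group.

\begin{lemma}
\label{lem:calm}
The closure of a calm set is calm. In particular, it contains neither $E$ nor any $Z_j$.
\end{lemma}

\begin{proof}
Add $P$, $B$, all collectors and all gates to the given set. The result is still calm, so it suffices to show that it is closed. It contains the heads of D2--D4 and of $T_j\to P$. Every other premise contains two members of a group, a partner, $E$, or some $Z_j$. No such premise lies in a calm set.
\end{proof}

For a set $X$, let $X^*$ be the union of $X$ with all the groups that it meets in at least two attributes.

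\begin{lemma}
\label{lem:reach}
Let $X\subseteq\Omega\cup\{Z_j\}$ and $P\notin X$.
\begin{enumerate}
\item If $P\notin\cl(X)$, then every member of $\cl(X)\setminus X^*$ is a collector, a gate, or $E$.
\item If $P\in\cl(X)$, then $B\in X$. Moreover, either $X$ contains a collector or $X$ has at least two members of every group.
\end{enumerate}
\end{lemma}

\begin{proof}
Chain from $X$, and consider the steps before $P$ is added, if it ever is. None of $T_1,\ldots,T_r$ is present initially, and adding one requires $P$. So these steps use no premise containing $P$ or any of $T_1,\ldots,T_r$. In particular, they use neither D4, D6, D7 nor $Pg_c\to B$. They add members of groups only through D1, and these lie in $X^*$. The only other attributes they can add are collectors, gates and $E$. This proves (1).

The attribute $P$ can first be added only by $p_{2b}B\to P$. No earlier step adds $B$, so $B\in X$. Suppose that $X$ has no collector. Tracing D2 backwards from $p_{2b}$ shows that every literal was present before $P$, and so belongs to $X^*$. Hence $X$ has at least two members of every group. This proves (2).
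\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}]
\textbf{Safety.} The empty set is closed. So is every singleton, except that $\cl(T_j)=\{T_j,P\}$. A violation $(Y,A,M)$ in a table with at most three attributes has $|Y|\leq1$. It therefore has $Y=\{T_j\}$ and $A=P$ for some $j$, and the table has exactly three attributes. The only member of $F$ that involves $T_j$, $P$ and a third attribute is $PZ_j\to T_j$.

\textbf{Primality.} Suppose that a set has closure $U$, and that deleting one of its attributes destroys this property. Then that attribute lies in every key contained in the set, so it is prime. Put $\mathbf T=\{T_1,\ldots,T_r\}$. By D5 and \eqref{eq:flood}, each of the sets
\[
\mathbf T\cup\{E\},\qquad \{P,Z_1,\ldots,Z_r\},\qquad \mathbf T\cup\{A,\hat A\}\quad(A\in W)
\]
has closure $U$.

By \eqref{eq:closed}, $T_j$ cannot be deleted from the first, nor $Z_j$ from the second. By Lemma \ref{lem:calm}, $E$ cannot be deleted from the first, nor $\hat A$ from the third. Finally, $\{Z_1,\ldots,Z_r\}$ and $\mathbf T\cup\{P,\hat A\}$ are closed. So $P$ cannot be deleted from the second, nor $A$ from the third. This accounts for every attribute.
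\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\textbf{Necessity.} Let $X\to T_j$ be safe, with $X\subseteq\Omega\cup\{Z_j\}$, and put $R=XT_j$. Since $\Omega$ is closed, $Z_j\in X$. Since $T_j\to P$, we have $P\in\cl(X)$. Moreover,
\begin{equation}
\label{eq:noviol}
\cl(Y)\cap R=Y\quad\text{for every calm }Y\subseteq R.
\end{equation}
Indeed, $R$ is in BCNF, and $\cl(Y)$ misses $Z_j\in R$ by Lemma \ref{lem:calm}.

Applying \eqref{eq:noviol} to $\{T_j\}$ gives $P\notin X$. Lemma \ref{lem:reach} then gives $B\in X$. If $X$ contained a collector $p_s$, the calm set $\{T_j,p_s\}$ would determine $B$ by D7 and D4, contrary to \eqref{eq:noviol}. So, again by Lemma \ref{lem:reach}, $X$ has at least two members of each group. It therefore contains at least one literal of each existential variable, and both literals of each universal variable.

Define an assignment $\alpha$ to $x_1,\ldots,x_a$ by choosing, for each of these variables, a literal in $X$ and making it true. Let $\beta$ be any extension of $\alpha$ to all variables. Let $Y$ consist of $T_j$ and the literals true under $\beta$. Then $Y$ is a calm subset of $R$. If $\beta$ satisfied every clause, D7 and D3 would successively add $P,g_1,\ldots,g_c,B$ to $Y$, contrary to \eqref{eq:noviol}. Thus every extension of $\alpha$ falsifies a clause, and $\Phi$ is true.

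\textbf{Sufficiency.} Let $\alpha$ be an assignment to $x_1,\ldots,x_a$ all of whose extensions falsify a clause. Let $X_\alpha$ consist of
\begin{itemize}
\item $d_i$ and the literal of $x_i$ that is true under $\alpha$, for each $i\leq a$;
\item $x_i$ and $\bar x_i$, for each $i>a$;
\item the attribute $B$.
\end{itemize}
Starting from $X_\alpha$, D1 gives all literals, D2 gives $P$, and D5 gives $E$. So $\cl(X_\alpha)=\Omega$ and $\cl(X_\alpha Z_j)=\Omega_j$. In particular, $F$ implies $X_\alpha Z_j\to T_j$.

It remains to show that $R=X_\alpha Z_jT_j$ is in BCNF. Note that $R$ has exactly two members of each group, and contains no collector, gate, partner, $P$ or $E$. Let $Y\subseteq R$.

\emph{Case 1: $T_j\notin Y$ and $X_\alpha\subseteq Y$.} Either $Y=X_\alpha$, and $\cl(Y)\cap R=Y$, or $Y=X_\alpha Z_j$, and $\cl(Y)\supseteq R$.

\emph{Case 2: $T_j\notin Y$ and $X_\alpha\not\subseteq Y$.} Then $Y$ lacks $B$ or has at most one member of some group. By Lemma \ref{lem:reach}(2), $P\notin\cl(Y)$. By Lemma \ref{lem:reach}(1), $\cl(Y)\cap R\subseteq Y^*\cap R$. The last set is $Y$, because $R$ has only two members of each group.

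\emph{Case 3: $T_j\in Y$, and $Y$ contains $Z_j$ or two members of a group.} Then $E\in\cl(Y)$, by D7, D1 and D5. Hence $\cl(Y)\supseteq R$ by \eqref{eq:flood}.

\emph{Case 4: $T_j\in Y$ and $Y$ is calm.} Some extension of $\alpha$ makes all literals of $Y$ true, so some clause has no literal in $Y$. Let $C_\tau$ be the first such clause, and put
\[
Y^+=Y\cup\{P,g_1,\ldots,g_{\tau-1}\}.
\]
This set is calm, so it contains no premise of D1, D5 or D6, and it does not contain $PZ_j$. It has no collector and does not contain both $\ell_1$ and $\ell_2$, so it contains no premise of D2 or D4. If it contains a premise $g_{t-1}\ell$ of D3, then $t<\tau$, and it contains the head $g_t$. It does not contain $g_c$, and it does contain $P$. Hence $Y^+$ is closed, and $\cl(Y)\cap R\subseteq Y^+\cap R=Y$.

The four cases are exhaustive, so $R$ is in BCNF.
\end{proof}

\begin{lemma}
\label{lem:deficit}
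If $\Phi$ is true, $\mathcal S(\Phi,r)$ has a faithful decomposition. If $\Phi$ is false, its deficit is at least $r$.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is true. By Propositions \ref{prop:safe} and \ref{prop:basic}, it suffices to derive each $PZ_j\to T_j$ from safe dependencies. The safe dependencies $PZ_j\to E$ and $PE\to A$ lead from $PZ_j$ to all of $\Omega\cup\{Z_j\}$. The safe dependency supplied by Proposition \ref{prop:key} then adds $T_j$.

Suppose that $\Phi$ is false. Let $\D$ satisfy (\texttt{N}), and let $H$ be a set of implied dependencies such that $F[\D]\cup H$ implies $F$. Chain from $PZ_j$ using $F[\D]\cup H$. All these dependencies are implied by $F$, so the process stays inside the closed set $\Omega_j$. At some step it adds $T_j$, using a dependency $X\to T_j$ with $X\subseteq\Omega\cup\{Z_j\}$. By Proposition \ref{prop:key} this dependency is not safe, so it belongs to $H$ rather than $F[\D]$. Different values of $j$ give different heads. Hence $|H|\geq r$.
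\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Membership.} By Proposition \ref{prop:safe}, the answer is yes exactly when there is a set $G$ of at most $|U|\,|F|$ dependencies such that $F$ and $G$ imply each other and, for every $X\to A$ in $G$, no triple is a violation in $XA$. The set $G$ and the triples have polynomial size. Implication, and whether a given triple is a violation, are tested in polynomial time by chaining. So the problem is in $\Sig$.

\textbf{Hardness.} The schema $\mathcal S(\Phi,1)$ is computed in polynomial time. By Lemma \ref{lem:deficit}, it has a faithful decomposition exactly when $\Phi$ is true. Its premises have the stated sizes, and its attributes are prime by Proposition \ref{prop:basic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:synth}]
If a $\Sig$-complete problem is in NP or in coNP, then $\mathrm{NP}=\mathrm{coNP}$.

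Now suppose that an algorithm as described exists. Run it, and accept if its output is a decomposition satisfying (\texttt{N}) and (\texttt{P}). Property (\texttt{N}) is tested with one more oracle call. Property (\texttt{P}) is tested in polynomial time, since the closure of $Y$ under $F[\D]$ is obtained by repeatedly adding $\cl(Y\cap R)\cap R$ to $Y$, for $R\in\D$. By Proposition \ref{prop:safe}, this decides \FB. Hence $\Sig=\mathrm P^{\mathrm{NP}}$, and the hierarchy collapses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The schema $\mathcal S(\Phi,r)$ has $4r+m_0$ dependencies, where $m_0=O(b+c)$ does not depend on $r$. Take $r=\lceil m_0/\varepsilon\rceil$. Then $r\geq(\frac14-\varepsilon)(4r+m_0)$, and Lemma \ref{lem:deficit} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sizes}]
First observe that a member of $F$ whose premise has the least size $k$ occurring in $F$ is safe. Its table has $k+1$ attributes, so a violation $(Y,A,M)$ would have $|Y|\leq k-1$, and every such $Y$ is closed. Together with Proposition \ref{prop:safe}, this proves (1).

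For (2), only hardness needs proof. Start from $(U,F)=\mathcal S(\Phi,1)$, and write $Z,T$ for $Z_1,T_1$. Take sets of new attributes $J\subseteq J'$ of sizes $k-1$ and $k'-2$. Add $J$ to the premise of $T\to P$, and add $J'$ to every other premise. The resulting premises have the required sizes.

Let $\cl'$ be the new closure operator. No new attribute is a head. If $J'\subseteq Y$, then $\cl'(Y)=J'\cup\cl(Y\cap U)$. Otherwise $\cl'(Y)\subseteq Y\cup\{P\}$, and $P$ is added only if $T\in Y$. Consequently, for $R\subseteq U$:
\begin{enumerate}
\item[(a)] if $R\cup J'$ is in BCNF in the new schema, then $R$ is in BCNF in the old one;
\item[(b)] the converse holds when $R$ does not contain both $T$ and $P$.
\end{enumerate}

Suppose that $\Phi$ is true. The dependency $JT\to P$ is safe by the first observation. By (b) and Proposition \ref{prop:basic}, so is every other listed dependency except $J'PZ\to T$. Also by (b), $J'X_\alpha Z\to T$ is safe, where $X_\alpha$ is as in the proof of Proposition \ref{prop:key}. These dependencies imply $J'PZ\to T$, as in Lemma \ref{lem:deficit}. So a faithful decomposition exists.

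Conversely, suppose that the new schema has a faithful decomposition. Then it has a safe dependency $X\to T$. The description of $\cl'$ gives $J'\subseteq X$ and $T\in\cl(X\cap U)$. By (a), $X\cap U\to T$ is safe in the old schema. Proposition \ref{prop:key} shows that $\Phi$ is true.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
\textbf{Upper bound.} A violation $(Y,A,M)$ in $R$ is also a violation in $YAM$. Hence $R$ is in BCNF exactly when each $R\setminus\{A\}$, for $A\in R$, is in BCNF and no triple $(R\setminus\{A,M\},A,M)$ is a violation. Processing tables in order of size finds all BCNF tables in time $2^n\operatorname{poly}(n,|F|)$. This yields the list of all safe dependencies, of which there are at most $n2^n$. Chaining with this list tests whether it implies $F$ within the same time bound.

\textbf{Lower bound.} Let $\psi$ be a $k$-CNF formula in $b\geq1$ variables with no empty clause. Fix an even $q\geq4$, and put
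\[
h=\Big\lfloor\log_2\binom q{q/2}\Big\rfloor,\qquad N=\lceil b/h\rceil.
\]
Divide the variables into $N$ batches of size at most $h$. Give batch $t$ its own block $Q_t$ of $q$ attributes. Represent the assignments to this batch by distinct $(q/2)$-subsets of $Q_t$, called \emph{codes}. Put $Q=\bigcup_tQ_t$. An \emph{alarm set} is either
\begin{itemize}
\item a $(q/2+1)$-subset of a block, or
\item a union of codes, one for each batch meeting some clause, whose assignments together falsify that clause.
\end{itemize}

Form a schema on $Q\cup\{g_1,\ldots,g_N,B,P,E\}$, again writing $g_0=P$, with the dependencies
\begin{gather*}
QB\to P,\qquad g_{t-1}S\to g_t\ \ (S\subseteq Q_t\text{ a code}),\qquad Pg_N\to B,\\
L\to E\ \ (L\text{ an alarm set}),\qquad PE\to A\ \ (A\notin\{P,E\}).
\end{gather*}
For fixed $k$ and $q$, this takes polynomial time. Every dependency with head in $QB$ has $P$ in its premise. So chaining adds no member of $QB$ until $P$ is present, and a set without $P$ determines $P$ only if it contains $QB$.

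Suppose that $\psi$ is satisfiable. Let $Y$ consist of $P$ and the codes of a satisfying assignment. It contains no alarm set, so $\cl(Y)=Y\cup\{g_1,\ldots,g_N,B\}$. For any $M\in Q\setminus Y$, the triple $(Y,B,M)$ is a violation in every table containing $QBP$. Hence no safe dependency has head $P$, and there is no faithful decomposition.

Suppose that $\psi$ is unsatisfiable. I check that each listed dependency is safe or is implied by a safe one.
\begin{itemize}
\item Let $Y\subseteq QBP$. If $P\notin Y$, then either $Y=QB$, which determines $P$, or $Y$ determines nothing further in this table. If $P\in Y$ and $Y$ contains an alarm set, then $Y$ determines everything. If $P\in Y$ and $Y$ contains no alarm set, then $Y$ cannot contain a code from every block, because $\psi$ is unsatisfiable. Chaining then adds only gates preceding $g_N$. So $QB\to P$ is safe.

\item Let $Y$ omit at least two attributes of a table $g_{t-1}Sg_t$. Either $Y=S$, and $\cl(Y)\subseteq SE$, or $S\not\subseteq Y$, and $\cl(Y)\subseteq YB$. In both cases $Y$ determines nothing further in the table. So $g_{t-1}S\to g_t$ is safe.

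\item Every $L\to E$ follows from one in which $L$ is a minimal alarm set. For such an $L$, a subset of $LE$ that does not contain $L$ is closed. So this dependency is safe.

\item All premises have size at least two. So $Pg_N\to B$ and the dependencies $PE\to A$ are safe, by the first observation in the proof of Theorem \ref{thm:sizes}.
\end{itemize}
By Proposition \ref{prop:safe}, there is a faithful decomposition.

The schema has $n=N(q+1)+3$ attributes, and $(q+1)/h\to1$ as $q\to\infty$. Given $0<\varepsilon<1$, choose $q$, independently of $k$, so that
\[
(1-\varepsilon)\,\frac{q+1}{h}\leq1-\frac\varepsilon2.
\]
An algorithm running in time $2^{(1-\varepsilon)n}\operatorname{poly}(n,|F|)$ would then decide $k$-CNF satisfiability in time $O(2^{(1-\varepsilon/3)b})$ for every $k$. This contradicts SETH.
\end{proof}

\end{document}
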